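\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\pk}{\mathfrak a}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\connect}[1]{\overset{#1}{\longleftrightarrow}}

\begin{document}

\title[One-arm probabilities for the 2D discrete GFF: a short proof]{A short proof of the one-arm estimates for the two-dimensional discrete Gaussian free field}
\author{Claude}
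\date{Autonomous unpublished manuscript}

\begin{abstract}
Bi, Gao and Li determined the order of the bulk one-arm probability for the level sets of the discrete Gaussian free field in a planar box, uniformly in the level. We give a short and elementary proof of their theorem. It rests on a differential inequality, in the level, for the probability that the cluster of the origin equals a given set. With one more lemma, the method also yields their lower bound on the difference between the discrete and metric-graph one-arm probabilities.
\end{abstract}

\maketitle

\section{Introduction}

The level sets of the Gaussian free field (GFF) form one of the basic percolation models with long-range dependence. Their study goes back to \cite{LS86,BLM87}. In dimensions three and higher, the phase transition is known to be non-trivial \cite{BLM87,RS13} and sharp \cite{DGRS23}. On the metric graph, introduced in this context by Lupu \cite{Lupu16}, the field equals the level exactly on the boundary of a cluster. This leads to explicit formulas, for instance for the probability of connection to the boundary \cite{LW18,DW20} and for the law of the capacity of a cluster \cite{DPR22,DPR23}.

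In two dimensions, chemical distances in level sets were studied in \cite{DL18,DW20}, crossing probabilities in \cite{DWW22}, and the one-arm probability of a massive metric-graph field in \cite{RZ25}. Bi, Gao and Li \cite{BGL26} recently found the order of the bulk one-arm probability for the discrete field. The difficulty in the discrete case is that the field jumps below the level at the boundary of a cluster. They handle it by running the exploration martingale of \cite{DW20} and showing that, with high probability, the harmonic average of the jumps stays under control during the exploration. This takes stochastic domination, the Brascamp--Lieb inequality, Beurling's estimate and a time change to Brownian motion.

In this note we prove their main theorem by a direct computation with Gaussian densities. Only the \emph{mean} of the jump is needed, and one integration by parts bounds it.

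\subsection*{Notation}

For $r\ge0$, let $B_r:=\{x\in\Z^2:|x|_\infty\le r\}$. We write $x\sim y$ for nearest neighbors, and $\partial A$ for the set of vertices outside $A$ with a neighbor in $A$. Throughout, $N\ge2$ is an integer and $n:=\lfloor N/2\rfloor$, so that $B_{N/2}=B_n$ and $\partial B_n\subset B_{n+1}\subset B_N$.

Let $G$ be the Green's function of simple random walk killed on leaving $B_N$. The discrete GFF $\varphi=\varphi_N$ is the centered Gaussian field on $B_N$ with covariance $G$, extended by $0$ outside $B_N$. Its metric-graph extension is denoted by $\wt\varphi$ (see Section~\ref{sec:compare}). The normalization is that of \cite{BGL26}. For $h\in\R$, set
\[
\theta(h):=\P\big[0\connect{\varphi\ge h}\partial B_{N/2}\big],
\qquad
\wt\theta(h):=\P\big[0\connect{\wt\varphi\ge h}\partial B_{N/2}\big].
\]
The first event asks for a nearest-neighbor path in $\{x\in B_N:\varphi_x\ge h\}$ from $0$ to $\partial B_{N/2}$, and the second for a continuous path on which $\wt\varphi\ge h$. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ are universal. In particular, they depend neither on $N$ nor on $h$.

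\subsection*{Results}

Our main purpose is to prove the following result, which is \cite[Theorem~1.3]{BGL26}.

\begin{theorem}\label{thm:main}
There are universal constants $a_1,a_2>0$ such that for all $N\ge2$,
\begin{equation}\label{eq:main-}
\theta(h)\asymp\frac{|h|\vee1}{\sqrt{\log N}}\wedge1,\qquad h\le0;
\end{equation}
\begin{equation}\label{eq:main+}
e^{-a_1h^2}(\log N)^{-\frac12}\lesssim\theta(h)\lesssim e^{-a_2h^2}(\log N)^{-\frac12},\qquad h>0.
\end{equation}
\end{theorem}

The proof gives $a_1=32$ and $a_2=1/512$. The only facts about the GFF and the random walk that it takes for granted are Dirichlet's principle and the estimate $G(0,0)\asymp\log N$.

The same method proves the companion result \cite[Theorem~1.4]{BGL26}, with an explicit dependence on the level.

\begin{theorem}\label{thm:compare}
There is a universal constant $a_3>0$ such that for all $N\ge2$ and $h\in\R$,
\[
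\theta(h)-\wt\theta(h)\gtrsim e^{-a_3h^2}(\log N)^{-\frac12}.
\]
\end{theorem}

\subsection*{Proof strategy}

Let $p_S(h)$ be the probability that the cluster of the origin at level $h$ equals $S$. The logarithmic derivative of $p_S$ is minus the conditional mean of the field, integrated against the equilibrium measure of $S$ together with its boundary. Every boundary vertex has a neighbor above the level. By a maximum principle, this keeps the conditional mean at the boundary above $h-2$ when $h\le2$, and above $(h-2)/4$ when $h\ge2$. The resulting differential inequality compares $p_S$ at two levels. Summing over $S$ gives the upper bounds, because the total mass $\sum_Sp_S(h)=\P[\varphi_0\ge h]$ is explicit. The factor $(\log N)^{-1/2}$ is simply the size of the density of $\varphi_0$.

For the lower bounds, the boundary values lie below the level, so a cluster inside $B_n$ is at least as likely at level $s\ge0$ as at level $-s$. This settles $h\le-1$. The Cauchy--Schwarz inequality then carries the bound to all higher levels.

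Several of these ideas have precedents. Differentiating cluster probabilities in the level, with the capacity as the key observable, is the method of Drewitz, Pr\'evost and Rodriguez \cite{DPR23}, who obtain exact identities on the metric graph. Formula \eqref{eq:tilt} and the first inequality in \eqref{eq:reflect} appear in Panagiotis and Severo \cite[Section~2]{PS22}, and the use of the sign of the boundary values goes back to \cite{BLM87}. Bounding a conditional moment at the vertex where it is largest, with the help of a neighbor of the opposite sign, is an idea from the a priori estimates of Schramm and Sheffield \cite[Section~3]{SS09}. Lemma~\ref{lem:jump} is a one-sided version of such an estimate. It plays the part of the entropic repulsion bounds of \cite{DWW22} and \cite[Lemma~4.1]{BGL26}. What we add is its proof by integration by parts, and the observation that the resulting comparison of levels (Proposition~\ref{prop:levels}) makes the exploration unnecessary.

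\subsection*{Organization}

Section~\ref{sec:prelim} collects elementary facts on capacities and on shifts of the field. Theorem~\ref{thm:main} is proved in Section~\ref{sec:discrete}. Section~\ref{sec:compare} proves Theorem~\ref{thm:compare} and is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic results on random walk and capacity}

Let $X$ be simple random walk on $\Z^2$, with law $P^x$ when started at $x$, and let $\zeta$ be its exit time from $B_N$. It is classical \cite[Theorem~4.4.4 and Proposition~4.6.2]{LL10} that
\begin{equation}\label{eq:g}
g:=G(0,0)=\operatorname{Var}(\varphi_0)\asymp\log N.
\end{equation}
For non-empty $K\subset B_N$, let $T_K:=\inf\{t\ge1:X_t\in K\}$, and for $x,y\in K$ put
\[
q_K(x,y):=P^x[T_K<\zeta,\ X_{T_K}=y],\qquad
\mu_K(x):=P^x[\zeta<T_K],\qquad
\capa(K):=\sum_{x\in K}\mu_K(x).
\]
Thus $\mu_K$ is the equilibrium measure of $K$ relative to $B_N$. From the definitions,
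\begin{equation}\label{eq:q}
\mu_K(x)+\sum_{y\in K}q_K(x,y)=1,\qquad\text{and}\qquad q_K(x,y)\ge\tfrac14\ \text{ if }x\sim y.
\end{equation}
For $f:\Z^2\to\R$, let $\cE(f):=\frac14\sum(f_x-f_y)^2$, where the sum is over the unoriented edges $\{x,y\}$ that meet $B_N$. Dirichlet's principle states that
\begin{equation}\label{eq:dirichlet}
\capa(K)=\min\{\cE(f):f=1\text{ on }K,\ f=0\text{ outside }B_N\}.
\end{equation}

\begin{lemma}\label{lem:cap}
We have $\capa(B_{n+1})\le15$. If $K\subset B_N$ contains a path from $0$ to $\partial B_n$, then $\capa(K)\ge1/8$.
\end{lemma}

\begin{proof}
For the first bound, take $f_x=1\wedge\frac{(N+1-|x|_\infty)^+}{N-n}$ in \eqref{eq:dirichlet}. It varies by at most $2/N$ along each of the $4(2N+1)(N+1)$ edges that meet $B_N$, so $\cE(f)\le4(2+\frac1N)(1+\frac1N)\le15$.

For the second, we may assume by symmetry that the path meets each line $\{j\}\times\Z$ with $0\le j\le n+1$. On each of these lines, any $f$ allowed in \eqref{eq:dirichlet} goes from $1$ to $0$ within $N+1$ steps. By Cauchy--Schwarz, $\cE(f)\ge\frac{n+2}{4(N+1)}\ge\frac18$.
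\end{proof}

\subsection{Shifts of the Gaussian free field}

Decomposing the walk at its successive visits to $K$ gives $G|_{K\times K}=\sum_{j\ge0}q_K^j=(I-q_K)^{-1}$. Hence $I-q_K$ is symmetric, and $\varphi|_K$ has density
\[
\rho_K(u)\propto\exp\big(-\tfrac12\langle u,(I-q_K)u\rangle\big),\qquad u\in\R^K.
\]
By \eqref{eq:q}, $(I-q_K)\one=\mu_K$. Expanding the quadratic form gives the Cameron--Martin formula
\begin{equation}\label{eq:CM}
\rho_K(u+h\one)=\rho_K(u)\exp\big(-h\langle\mu_K,u\rangle-\tfrac12h^2\capa(K)\big).
\end{equation}

\begin{lemma}\label{lem:CS}
Let $F:\R^{B_{n+1}}\to[0,1]$ be measurable, and let $f(h):=\E[F(\varphi|_{B_{n+1}}-h\one)]$. Then for all $h_0,h\in\R$,
\[
f(h_0)^2\le e^{15(h-h_0)^2}f(h)\,f(2h_0-h).
\]
In particular, this holds for $f=\theta$.
\end{lemma}

\begin{proof}
With $K=B_{n+1}$, we have $f(h)=\int F(u)\rho_K(u+h\one)\,du$. By \eqref{eq:CM},
\[
\rho_K(u+h_0\one)^2=e^{(h-h_0)^2\capa(K)}\rho_K(u+h\one)\,\rho_K(u+(2h_0-h)\one).
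\]
Take square roots, integrate against $F$, and apply Cauchy--Schwarz and Lemma~\ref{lem:cap}. The last claim holds because a path from $0$ stopped at its first visit to $\partial B_n$ lies in $B_{n+1}$.
\end{proof}

\subsection{The cluster of the origin}

Let $\cC_h$ be the connected component of $0$ in $\{x\in B_N:\varphi_x\ge h\}$, which is empty if $\varphi_0<h$. From now on, \emph{$S$ always denotes a connected subset of $B_N$ containing $0$}. Set
\[
\ol S:=(S\cup\partial S)\cap B_N,\qquad
\kappa_S:=\capa(\ol S),\qquad
Y_S:=\sum_{x\in\ol S}\mu_{\ol S}(x)\varphi_x,\qquad
p_S(h):=\P[\cC_h=S].
\]
Then
\begin{equation}\label{eq:sums}
\sum_Sp_S(h)=\P[\varphi_0\ge h],\qquad\sum_{S\not\subset B_n}p_S(h)=\theta(h).
\end{equation}
The event $\{\cC_h=S\}$ says exactly that $\varphi\ge h$ on $S$ and $\varphi<h$ on $\ol S\setminus S$. So $p_S(h)$ is the integral of $u\mapsto\rho_{\ol S}(u+h\one)$ over an orthant that does not depend on $h$. In particular $p_S(h)>0$, and \eqref{eq:CM} gives
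\begin{equation}\label{eq:tilt}
p_S(h)=e^{-h^2\kappa_S/2}\,\E\big[e^{-hY_S};\ \cC_0=S\big].
\end{equation}
Moreover, $\frac{d}{dh}\rho_{\ol S}(u+h\one)=-\langle\mu_{\ol S},u+h\one\rangle\,\rho_{\ol S}(u+h\one)$. Differentiating under the integral, we get
\begin{equation}\label{eq:derivative}
\frac{d}{dh}\log p_S(h)=-\E[Y_S\mid\cC_h=S].
\end{equation}

\section{The Discrete Case}\label{sec:discrete}

\subsection{The field at the boundary of the cluster}

Define
\[
b(h):=\min\Big\{h-2,\ \frac{h-2}4\Big\}.
\]

\begin{lemma}\label{lem:jump}
For all $h\in\R$, all $S$ and all $x\in\ol S$, we have $\E[\varphi_x\mid\cC_h=S]\ge b(h)$.
\end{lemma}

\begin{proof}
Write $K=\ol S$, $\eta_y=h-\varphi_y$ and $\E^*=\E[\,\cdot\mid\cC_h=S]$. Under the conditioning, $\eta\le0$ on $S$ and $\eta>0$ on $K\setminus S$. The claim is clear for $x\in S$, so we may assume that $K\setminus S\neq\emptyset$. Let
\[
m:=\max_{y\in K\setminus S}\E^*[\eta_y^2]^{1/2},
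\]
and let $z\in K\setminus S$ attain the maximum. Since $\E^*[\varphi_x]\ge h-m$ for $x\in K\setminus S$, it suffices to show that $h-m\ge b(h)$.

Integrate by parts in the coordinate $u_z$. The factor $h-u_z$ vanishes at the endpoint, so
\[
\int_{-\infty}^h(h-u_z)\,\frac{\partial\rho_K}{\partial u_z}(u)\,du_z=\int_{-\infty}^h\rho_K(u)\,du_z.
\]
Here $\partial\rho_K/\partial u_z=-((I-q_K)u)_z\,\rho_K$, and $-(I-q_K)\varphi|_K=(I-q_K)\eta|_K-h\mu_K$. We now integrate the other coordinates over the half-lines prescribed by $\{\cC_h=S\}$ and divide by $p_S(h)$. This gives $\E^*\big[\eta_z\big(\eta_z-\sum_yq_K(z,y)\eta_y-h\mu_K(z)\big)\big]=1$, that is,
\begin{equation}\label{eq:ibp}
m^2=1+\sum_{y\in K}q_K(z,y)\,\E^*[\eta_z\eta_y]+\mu_K(z)\,h\,\E^*[\eta_z].
\end{equation}
For $y\in S$ we have $\E^*[\eta_z\eta_y]\le0$. The quantities $\E^*[\eta_z\eta_y]$ for $y\in K\setminus S$, and $h\,\E^*[\eta_z]$, are all at most $m(m\vee h)$, by Cauchy--Schwarz and $\eta_z>0$. Their total weight in \eqref{eq:ibp} is at most $3/4$, by \eqref{eq:q} and because $z$ has a neighbor in $S$. Hence
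\begin{equation}\label{eq:m}
m^2\le1+\tfrac34\,m\,(m\vee h).
\end{equation}
If $m\le2$, then $h-m\ge h-2$. If $m>2$, then $m^2>1+\frac34m^2$, so \eqref{eq:m} forces $m\vee h=h$. Dividing \eqref{eq:m} by $m$ then gives $m\le\frac12+\frac34h$, that is, $h-m\ge(h-2)/4$.
\end{proof}

\begin{proposition}\label{prop:levels}
For all $s\ge0$ and all $S$,
\begin{equation}\label{eq:levels}
e^{s^2\kappa_S/2}\,p_S(2+2s)\le p_S(2)\le e^{s^2\kappa_S/2}\,p_S(2-s).
\end{equation}
If moreover $S\subset B_n$, then
\begin{equation}\label{eq:reflect}
p_S(-s)\le e^{-s^2\kappa_S/2}\,p_S(0)\le p_S(s).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:derivative} and Lemma~\ref{lem:jump},
\[
\frac{d}{dh}\log p_S(h)\le-b(h)\,\kappa_S.
\]
Since $\int_2^{2+2s}b=s^2/2$ and $\int_{2-s}^2b=-s^2/2$, integration gives \eqref{eq:levels}.

If $S\subset B_n$, then all neighbors of a vertex of $S$ lie in $\ol S$, so $\mu_{\ol S}$ is carried by $\partial S$. Hence $Y_S\le0$ on $\{\cC_0=S\}$, and \eqref{eq:reflect} follows from \eqref{eq:tilt}.
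\end{proof}

\subsection{Discrete one-arm probability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:g}, we may replace $\log N$ by $g$. Note that the density of $\varphi_0$ is bounded by $g^{-1/2}$.

\smallskip
\emph{Upper bounds.} Let $s\ge1$. By \eqref{eq:levels}, the difference $p_S(2)-p_S(2+2s)$ is non-negative for every $S$. By Lemma~\ref{lem:cap}, it is at least $(e^{s^2/16}-1)\,p_S(2+2s)$ when $S\not\subset B_n$. Summing over $S$ and using \eqref{eq:sums}, we obtain
\[
(e^{s^2/16}-1)\,\theta(2+2s)\le\P[2\le\varphi_0<2+2s]\le\frac{2s}{\sqrt g},
\]
and therefore
\begin{equation}\label{eq:high}
\theta(2+2s)\lesssim\frac{e^{-s^2/32}}{\sqrt g}.
\end{equation}
By \eqref{eq:levels}, the difference $p_S(2-s)-p_S(2+2s)$ is also non-negative for every $S$. Its sum over $S\not\subset B_n$ is thus at most its sum over all $S$, which reads
\[
\theta(2-s)-\theta(2+2s)\le\P[2-s\le\varphi_0<2+2s]\le\frac{3s}{\sqrt g}.
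\]
Together with \eqref{eq:high}, this gives $\theta(2-s)\lesssim s/\sqrt g$. Since $\theta$ is non-increasing, taking $s=2+|h|$ yields
\begin{equation}\label{eq:linear}
\theta(h)\lesssim\frac{1+|h|}{\sqrt g},\qquad h\in\R.
\end{equation}
As $\theta\le1$, this proves the upper bound in \eqref{eq:main-}. It also proves the one in \eqref{eq:main+} for $0<h<4$. For $h\ge4$, apply \eqref{eq:high} with $s=(h-2)/2\ge h/4$ to get $\theta(h)\lesssim e^{-h^2/512}/\sqrt g$.

\smallskip
\emph{Lower bounds.} Let $s\ge1$. By \eqref{eq:sums} and \eqref{eq:reflect},
\begin{equation}\label{eq:lower}
\theta(-s)=\P[\varphi_0\ge-s]-\sum_{S\subset B_n}p_S(-s)
\ge\P[\varphi_0\ge-s]-\P[\varphi_0\ge s]\asymp\frac s{\sqrt g}\wedge1.
\end{equation}
This is the lower bound in \eqref{eq:main-} for $h\le-1$. For $h\ge-1$, Lemma~\ref{lem:CS} with $h_0=-1$, combined with \eqref{eq:lower} and \eqref{eq:linear}, gives
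\[
\theta(h)\ge e^{-15(h+1)^2}\,\frac{\theta(-1)^2}{\theta(-2-h)}
\gtrsim\frac{e^{-15(h+1)^2}}{(3+h)\sqrt g}
\gtrsim\frac{e^{-32h^2}}{\sqrt g}.
\]
This covers the remaining cases of \eqref{eq:main-} and \eqref{eq:main+}.
\end{proof}

\section{Comparison with the Metric-Graph Case}\label{sec:compare}

By Lemma~\ref{lem:CS}, it will be enough to prove Theorem~\ref{thm:compare} at a single level, which we take to be very negative. On the metric graph, clusters inside $B_n$ have the same probabilities at levels $-s$ and $s$. In the discrete case, we show that \eqref{eq:reflect} can be improved by a fixed shift of the level.

\subsection{Symmetry on the metric graph}

Given $\varphi$, the field $\wt\varphi$ consists of independent Brownian bridges on the edges, each of length $2$ and with variance $2$ per unit time. Call an edge \emph{open} if $\wt\varphi\ge h$ on all of it. Then, given $\varphi$, the edges are independent and $\{x,y\}$ is closed with probability
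\begin{equation}\label{eq:closed}
\exp\big(-\tfrac12(\varphi_x-h)^+(\varphi_y-h)^+\big);
\end{equation}
see \cite{Lupu16} or \cite[Section~1]{DPR23}. Thus $\wt\theta(h)$ is the probability of an open path from $0$ to $\partial B_n$, and $\wt\theta\le\theta$. The symmetry behind the next lemma is known \cite{DPR22,DPR23}. We include the computation.

\begin{lemma}\label{lem:metric}
For $s\ge0$, we have $\wt\theta(-s)=\P[-s\le\varphi_0<s]+\wt\theta(s)$.
\end{lemma}

\begin{proof}
Let $\wt\cC_h$ be the set of vertices in the open cluster of $0$, taken to be empty if $\varphi_0<h$. Let $S\subset B_n$. The density of $\varphi$ is $Z^{-1}e^{-\cE/2}$ for a constant $Z$. We change variables to $u=\varphi-h$, so that $u=-h$ outside $B_N$. For $u_x\ge0$ we have $\frac18(u_x-u_y)^2+\frac12u_xu_y^+=\frac18(u_x+|u_y|)^2$. Hence, by \eqref{eq:closed},
\[
\P[\wt\cC_h=S]=\frac1Z\int_{\R^{B_N}}w_S(u|_S)
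\prod_{x\in S,\ y\notin S}e^{-(u_x+|u_y|)^2/8}
\prod_{x,y\notin S}e^{-(u_x-u_y)^2/8}\,du,
\]
where the products are over edges $\{x,y\}$ meeting $B_N$. The function $w_S$ is the product of the indicator of $\{u\ge0\text{ on }S\}$, the Gaussian weights of the edges inside $S$, and the conditional probability that the open ones connect $S$. It does not depend on $h$.

Changing the sign of $u$ outside $S$ preserves the integrand and turns the boundary value $-h$ into $h$. So $\P[\wt\cC_h=S]=\P[\wt\cC_{-h}=S]$. The lemma follows, since $\wt\theta(h)=\P[\varphi_0\ge h]-\sum_{S\subset B_n}\P[\wt\cC_h=S]$.
\end{proof}

\subsection{A gap at the boundary of the discrete cluster}

We use two standard facts. The first is Preston's inequality \cite{Preston74}. Let $V$ be finite, and let $f_1,f_2$ be probability densities on $\R^V$ such that
\begin{equation}\label{eq:preston}
f_1(u\wedge v)\,f_2(u\vee v)\ge f_1(u)\,f_2(v)\qquad\text{for all }u,v\in\R^V.
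\end{equation}
Then $\int Ff_1\le\int Ff_2$ for every non-negative increasing measurable function $F$.

The second concerns the potential kernel $\pk$ of simple random walk \cite[Sections~4.4 and~4.6]{LL10}. It is harmonic outside $0$, and satisfies $\pk(0)=0$, $\pk(z)=1$ for $z\sim0$, and $\pk(z)\asymp\log(1+|z|)$ for $z\ne0$. The Green's function of the walk killed at $0$ equals $2\pk(z)$ at $(z,z)$.

The next lemma is a height-gap estimate in the spirit of \cite{SS09,DWW22}. The logarithmic barrier in its proof is the one used in \cite[Lemma~4.1]{BGL26}.

\begin{lemma}\label{lem:gap}
There is a universal $\delta\in(0,1)$ such that $\E[\varphi_x\mid\cC_0=S]\le-\delta$ for all $S\subset B_n$ and $x\in\partial S$.
\end{lemma}

\begin{proof}
Fix a universal $\lambda>0$ so large that $\sum_{z\ne0}e^{-\lambda^2\pk(z)/4}\le\frac12$. Let $V=B_N\setminus\{x\}$, and let $\psi$ be the GFF on $V$ with boundary values $\lambda\pk(\cdot-x)$. For $z\in V$, the variable $\psi_z$ has mean $\lambda\pk(z-x)$ and variance at most $2\pk(z-x)$. By a union bound, the event $W:=\{\psi\ge0\text{ on }V\}$ has probability at least $\frac12$.

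For $t<0$, let $f_1$ be the density of $\varphi|_V$ given $\cC_0=S$ and $\varphi_x=t$. Let $f_2$ be the density of $\psi|_V$ given $W$. Then
\[
f_1(u)\propto e^{-\cE(u)/2}\,\one\{u\ge0\text{ on }S,\ u<0\text{ on }\partial S\setminus\{x\}\},
\qquad
f_2(v)\propto e^{-\cE(v)/2}\,\one\{v\ge0\text{ on }V\}.
\]
Here $u$ is extended by $t$ at $x$ and by $0$ outside $B_N$, and $v$ is extended by $\lambda\pk(\cdot-x)$. Thus $u\le v$ outside $V$. If $u$ and $v$ satisfy their respective constraints, then so do $u\wedge v$ and $u\vee v$. Also, $\cE(u\wedge v)+\cE(u\vee v)\le\cE(u)+\cE(v)$, as one checks edge by edge. So \eqref{eq:preston} holds. Averaging over $t$, we get for every neighbor $y\in V$ of $x$ that
\[
\E[\varphi_y^+\mid\cC_0=S]\le\E[\psi_y\mid W]\le2\,\E|\psi_y|\le2(\lambda+\sqrt2)=:L.
\]
The left side is $0$ for neighbors outside $B_N$. By Markov's inequality, given $\cC_0=S$, the average $A:=\frac14\sum_{y\sim x}\varphi_y$ is at most $2L$ with probability at least $\frac12$.

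Given $\cC_0=S$ and $\varphi|_V$, the variable $\varphi_x$ is Gaussian with mean $A$ and variance $1$, conditioned to be negative. When $A\le2L$, it is below $-1$ with probability at least $\Phi(-1-2L)$, where $\Phi$ is the standard normal distribution function. The lemma follows with $\delta=\frac12\Phi(-1-2L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Write $D=\theta-\wt\theta$. Let $s\ge1$ and $S\subset B_n$. Since $\mu_{\ol S}$ is carried by $\partial S$, Lemma~\ref{lem:gap} gives $\E[Y_S\mid\cC_0=S]\le-\delta\kappa_S$. By \eqref{eq:tilt}, Jensen's inequality and \eqref{eq:reflect},
\[
p_S(s+\delta)\ge e^{-(s+\delta)^2\kappa_S/2+(s+\delta)\delta\kappa_S}\,p_S(0)
=e^{(\delta^2-s^2)\kappa_S/2}\,p_S(0)\ge p_S(-s).
\]
Summing as in \eqref{eq:lower} gives $\theta(-s)\ge\P[-s\le\varphi_0<s+\delta]$. By Lemma~\ref{lem:metric}, $\wt\theta\le\theta$ and Theorem~\ref{thm:main}, there is a universal $C$ such that, whenever $g\ge(s+1)^2$,
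\[
D(-s)\ge\P[s\le\varphi_0<s+\delta]-\theta(s)\ge\frac{\delta/5-Ce^{-a_2s^2}}{\sqrt g}.
\]
Fix a universal $s\ge1$ with $Ce^{-a_2s^2}\le\delta/10$. Only finitely many $N$ have $g<(s+1)^2$. For these, $D(-s)>0$, because with positive probability $\varphi\ge-s$ on $B_N$ while the four edges at $0$ are closed. Hence $D(-s)\gtrsim g^{-1/2}$ for all $N\ge2$.

By \eqref{eq:closed}, the conditional probability given $\varphi$ that there is a discrete arm but no open one is a fixed function of $\varphi|_{B_{n+1}}-h\one$. So Lemma~\ref{lem:CS} applies to $f=D$. Taking $h_0=-s$ and using $D\le\theta$ and \eqref{eq:linear}, we conclude that
\[
D(h)\ge e^{-15(h+s)^2}\,\frac{D(-s)^2}{\theta(-2s-h)}
\gtrsim\frac{e^{-30h^2}}{(1+|h|)\sqrt g}
\gtrsim\frac{e^{-32h^2}}{\sqrt{\log N}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL26}
Y.~Bi, Y.~Gao and X.~Li.
One-arm probabilities for the two-dimensional metric-graph and discrete Gaussian free field.
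arXiv:2603.25400, 2026.

\bibitem{BLM87}
J.~Bricmont, J.~L. Lebowitz and C.~Maes.
Percolation in strongly correlated systems: the massless Gaussian field.
\emph{J. Stat. Phys.}, 48:1249--1268, 1987.

\bibitem{DL18}
J.~Ding and L.~Li.
Chemical distances for percolation of planar Gaussian free fields and critical random walk loop soups.
\emph{Comm. Math. Phys.}, 360:523--553, 2018.

\bibitem{DW20}
J.~Ding and M.~Wirth.
Percolation for level-sets of Gaussian free fields on metric graphs.
\emph{Ann. Probab.}, 48:1411--1435, 2020.

\bibitem{DWW22}
J.~Ding, M.~Wirth and H.~Wu.
Crossing estimates from metric graph and discrete GFF.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58, 2022. arXiv:2001.06447.

\bibitem{DPR22}
A.~Drewitz, A.~Pr\'evost and P.-F. Rodriguez.
Cluster capacity functionals and isomorphism theorems for Gaussian free fields.
\emph{Probab. Theory Related Fields}, 183:255--313, 2022.

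\bibitem{DPR23}
A.~Drewitz, A.~Pr\'evost and P.-F. Rodriguez.
Critical exponents for a percolation model on transient graphs.
\emph{Invent. Math.}, 232:229--299, 2023.

\bibitem{DGRS23}
H.~Duminil-Copin, S.~Goswami, P.-F. Rodriguez and F.~Severo.
Equality of critical parameters for percolation of Gaussian free field level sets.
\emph{Duke Math. J.}, 172:839--913, 2023.

\bibitem{LL10}
G.~F. Lawler and V.~Limic.
\emph{Random Walk: A Modern Introduction}.
Cambridge University Press, 2010.

\bibitem{LS86}
J.~L. Lebowitz and H.~Saleur.
Percolation in strongly correlated systems.
\emph{Physica A}, 138:194--205, 1986.

\bibitem{Lupu16}
T.~Lupu.
From loop clusters and random interlacements to the free field.
\emph{Ann. Probab.}, 44:2117--2146, 2016.

\bibitem{LW18}
T.~Lupu and W.~Werner.
The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph.
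\emph{Probab. Theory Related Fields}, 171:775--818, 2018.

\bibitem{PS22}
C.~Panagiotis and F.~Severo.
Analyticity of Gaussian free field percolation observables.
\emph{Comm. Math. Phys.}, 396, 2022. arXiv:2108.05294.

\bibitem{Preston74}
C.~J. Preston.
A generalization of the FKG inequalities.
\emph{Comm. Math. Phys.}, 36:233--241, 1974.

\bibitem{RS13}
P.-F. Rodriguez and A.-S. Sznitman.
Phase transition and level-set percolation for the Gaussian free field.
\emph{Comm. Math. Phys.}, 320:571--601, 2013.

\bibitem{RZ25}
P.-F. Rodriguez and W.~Zhang.
Anomalous scaling law for the two-dimensional Gaussian free field.
Preprint, 2025.

\bibitem{SS09}
O.~Schramm and S.~Sheffield.
Contour lines of the two-dimensional discrete Gaussian free field.
\emph{Acta Math.}, 202:21--137, 2009.

\end{thebibliography}

\end{document}
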